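# A short proof of the Ito–Witte theorem on extended Askey–Wilson integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Witte showed that a $2N$-parameter extension of the Askey–Wilson integral is a sum of $N-1$ very-well-poised series and satisfies $q$-difference equations of order $N-1$. Their evaluation rests on the Sears–Slater transformation of bilateral series. We obtain it from one residue computation, after subtracting from the integrand an antisymmetric function that removes $N+1$ of its $2N$ inner sequences of poles. We also derive the difference equations. Both proofs cover odd $N$, where the integrand has a branch cut.

## 1. Known results and what is new

Ito and Witte [6] studied the integral $I_N$ of a weight introduced by Ismail, Lin and Roan [2]. The case $N=2$ is the Askey–Wilson integral. Their main results are the evaluation and the difference equations restated in Theorems 1 and 2 below.

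The only earlier proof of the evaluation that I know is theirs. It has three stages.

1. Sum residues to obtain $2N$ unilateral series.
2. Realise these series as special values of one regularised bilateral series.
3. Reduce $2N$ terms to $N-1$ by quoting the Sears–Slater transformation.

That transformation is due to Sears [10] and Slater [11]. Slater also proved it by a Barnes-type contour integral [12], and Schlosser proved it by induction [9]. The short modern route, due to Ito and Sanada [5] and developed by Ito and Noumi [4], shows that the regularised bilateral series is a holomorphic symmetric theta function and expands it in an interpolation basis.

**What is new is the proof.** Stages 2 and 3 are replaced by the fact that a function with $f(1/z)=-f(z)$ has mean zero on the unit circle. We use no bilateral series, no summation or transformation formula, and no dimension count or uniqueness theorem for theta functions. The inputs are the residue theorem and the two functional equations (1).

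The idea of cancelling poles by changing a symmetric integrand by an antisymmetric term is Rains's "symmetry breaking" [8, §5], [1, Proposition 4.2]. In [1] it is carried out with a three-term theta identity. Here the correction is written down directly from the standard Lagrange-type theta products (see [4]), and no such identity is needed.

For the difference equations we keep the standard mechanism of a $q$-shift followed by interpolation [3, 6, 7]. Newton's formula replaces the matrix inversion in [6]. For odd $N$ we also supply two points not spelled out in [6]: the role of the cut in the residue sum, and the analytic continuation that the equations require.

## 2. Statements

Fix an integer $N\ge2$, a number $q$ with $0<|q|<1$, and a value of $\log q$, which defines $q^t$. Write
$$(x;p)_n=\prod_{m=0}^{n-1}(1-xp^m),\qquad \theta(x;p)=(x;p)_\infty(p/x;p)_\infty .$$
We omit the base when it is $q$. An exponent $\pm1$ means a product over both signs. Directly from the definition,
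$$\theta(px;p)=\theta(1/x;p)=-x^{-1}\theta(x;p). \tag{1}$$

For parameters $0<|a_j|<1$, $1\le j\le 2N$, put
$$\alpha=a_1\cdots a_{2N},\qquad \lambda=q^{N-1}/\alpha,\qquad d\mu=\frac{dz}{2\pi\mathrm i z}.$$
The integral is
$$I_N=\int_C\Phi\,d\mu,\qquad 
\Phi(z)=\frac{z-z^{-1}}{z^{N/2}-z^{-N/2}}\,\frac{(z^{N};q^{N/2})_\infty(z^{-N};q^{N/2})_\infty}{\prod_{j=1}^{2N}(a_jz^{\pm1})_\infty}.$$

For **even** $N$, let $\Omega=\mathbb C^*$ and let $C$ be the positively oriented unit circle $\mathbb T$.

For **odd** $N$, let $\Omega$ be $\mathbb C^*$ cut along $\{-q^t:t\in\mathbb R\}$, with $z^{1/2}=1$ at $z=1$. The contour $C$ comes from $\infty$ to $-1$ along one edge of the cut, goes positively round $\mathbb T$, and returns along the other edge. For $0<q<1$ with real $\log q$, the cut is the negative axis and $C$ is the Hankel contour of [6]. In every case the cut is invariant under $z\mapsto qz$ and $z\mapsto1/z$. We take $a_j\in\Omega$, so that no pole lies on the cut.

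Define the very-well-poised ${}_{2N+2}\varphi_{2N+1}$ series $S_i$ and its normalisation $\mathcal J_i$ by
$$S_i=\sum_{n\ge0}\frac{1-a_i^2q^{2n}}{1-a_i^2}\prod_{j=1}^{2N}\frac{(a_ia_j)_n}{(qa_i/a_j)_n}\,\lambda^n,\qquad
\mathcal J_i=\frac{(q)_\infty\prod_{j\ne i}(qa_i^{\pm1}/a_j)_\infty}{(qa_i^2)_\infty}\,S_i .$$
Thus $\mathcal J_i$ is the regularised $BC_1$-type Jackson integral $\mathcal J_N(a_i)$ of [6]. With $e_{jk}=\theta(a_ja_k^{\pm1})$, put
$$\rho_k=\frac1{a_k(q)_\infty^2\prod_{j\ne k}e_{jk}},\qquad
R_k=\rho_k\,a_k^{N/2}\theta(a_k^{-N};q^{N/2}),\qquad
A_{ki}=\prod_{j<N,\ j\ne i}\frac{e_{jk}}{e_{ji}} .$$

**Theorem 1** ([6, Propositions 4.1 and 4.2]). *Suppose that $|\lambda|<1$, and that $a_ia_j,\ a_i/a_j\notin q^{\mathbb Z}$ for $i\neq j$, so that the coefficients are defined. Then*
$$I_N=\sum_{k=1}^{2N}R_k\mathcal J_k=\sum_{i=1}^{N-1}\Big(R_i+\sum_{k=N}^{2N}R_kA_{ki}\Big)\mathcal J_i . \tag{2}$$

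Let $T_j$ be the shift $a_j\mapsto qa_j$, and let $\sigma_m$ be the $m$-th elementary symmetric polynomial in $a_1,\dots,a_{2N}$.

**Theorem 2** ([6, Theorems 3.1 and 3.2]). *We have*
$$\sum_{n=0}^{N-1}g_n\,T_1^nI_N=0, \tag{3}$$
$$T_1\cdots T_{N-1}I_N=\sum_{i=1}^{N-1}c_i\Big(\prod_{j<N,\ j\ne i}T_j\Big)I_N, \tag{4}$$
*where*
$$g_n=a_1q^n\sum_{j=0}^n\sum_{m=0}^{2N}\frac{(-1)^{j+m}(\sigma_m-\sigma_{2N-m})(a_1q^j)^{m-N}q^{\binom{j+1}2}}{(q)_j(q)_{n-j}(a_1^2q^j)_{n+1}},$$
$$c_i=\frac{\prod_{m=N}^{2N}(1-a_ia_m)}{(1-\alpha)\prod_{j<N,\ j\ne i}(1-a_i/a_j)} .$$
*For even $N$ these equations hold for the integral wherever the coefficients are defined, with no condition on $\lambda$. For odd $N$ they hold for its meromorphic continuation to $\Omega^{2N}$.*

Continuation is needed for odd $N$ because the convergence condition for $T_1^{N-1}I_N$ is $|\alpha|>1$, which fails when all $|a_j|<1$.

## 3. Proof of Theorem 1

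Cancelling the factor $1-z^N$ gives $\Phi=GW$, where
$$G(z)=z^{N/2}\theta(z^{-N};q^{N/2}),\qquad W(z)=\frac{z^{-1}-z}{\prod_j(a_jz^{\pm1})_\infty}.$$
The function $W$ changes sign under $z\mapsto1/z$. By (1), so does $G$, and $K=G$ satisfies
$$K(qz)=(qz^2)^{-N}K(z). \tag{5}$$

Let $D=\{z\in\Omega:|z|<1\}$. Its oriented boundary $\partial D$ consists of $\mathbb T$ and, for odd $N$, the two edges of the cut between $-1$ and $0$.

**Lemma.** *Assume the hypotheses of Theorem 1. Let $K$ be an entire function of $\log z$, single-valued in $z$ if $N$ is even, that satisfies (5). Then*
$$\int_{\partial D}KW\,d\mu=\sum_{i=1}^{2N}\rho_iK(a_i)\,\mathcal J_i ,$$
*and the integral converges absolutely.*

*Proof.* By (5), the function $f=KW$ satisfies
$$f(qz)=r(z)f(z),\qquad r(z)=\lambda\,\frac{1-q^2z^2}{1-z^2}\prod_{j=1}^{2N}\frac{1-a_jz}{1-qz/a_j}. \tag{6}$$
Since $r(0)=\lambda$, we can choose $0<\varepsilon<1$ so that $|r|\le\kappa<1$ for $|z|\le\varepsilon$ and $f$ has no pole on $|z|=\varepsilon$. By (6), $f=O(\kappa^n)$ on the circle $|z|=\varepsilon|q|^n$, and also on the edges of the cut between this circle and the next. So the integral converges absolutely and equals the sum of the residues of $f\,dz/z$ in $D$.

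The poles in $D$ are at most simple and lie at the points $a_iq^n$, $n\ge0$. The residue at $a_i$ is
$$\frac{K(a_i)}{a_i\,(q)_\infty(qa_i^2)_\infty\prod_{j\ne i}(a_ja_i^{\pm1})_\infty}. \tag{7}$$
By (6), the residue at $a_iq^n$ is (7) multiplied by $r(a_i)r(a_iq)\cdots r(a_iq^{n-1})$, and this product is the $n$-th term of $S_i$. Finally, (7) times $S_i$ equals $\rho_iK(a_i)\mathcal J_i$, because $e_{ji}=(a_ja_i^{\pm1})_\infty(qa_i^{\pm1}/a_j)_\infty$. ∎

*Proof of Theorem 1.* The substitution $z\mapsto1/z$ fixes $\Phi$, changes the sign of $d\mu$, and carries $C$ to $\partial D$ with the opposite orientation. Hence
$$I_N=\int_{\partial D}GW\,d\mu .$$
Since $R_k=\rho_kG(a_k)$, the Lemma with $K=G$ gives the first equality in (2).

Now set
$$E(z)=\sum_{k=N}^{2N}G(a_k)E_k(z),\qquad E_k(z)=\prod_{j\ge N,\ j\ne k}\frac{\theta(a_jz^{\pm1})}{\theta(a_ja_k^{\pm1})}.$$
This function has three properties.

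- It satisfies (5). Indeed, $E_k$ has $N$ factors, and by (1) each is multiplied by $(qz^2)^{-1}$ under $z\mapsto qz$.
- It agrees with $G$ at $a_N,\dots,a_{2N}$, because $\theta(1)=0$.
- It is single-valued, and $E(1/z)=E(z)$.

By the last property, the integrals of $EW$ along the two edges cancel, and $EW$ changes sign under $z\mapsto 1/z$, so it has mean zero on $\mathbb T$. We may therefore subtract it. The Lemma with $K=G-E$ gives
$$\boxed{\;I_N=\int_{\partial D}(G-E)W\,d\mu=\sum_{i=1}^{N-1}\rho_i\,\big(G(a_i)-E(a_i)\big)\,\mathcal J_i .\;} \tag{8}$$

It remains to match the notation of (2). For $i<N\le k$, cancelling common factors gives
$$\rho_iE_k(a_i)=\frac1{a_ie_{ki}B},\qquad \rho_kA_{ki}=\frac1{a_ke_{ik}B},\qquad
B=(q)_\infty^2\prod_{j<N,\ j\ne i}e_{ji}\prod_{j\ge N,\ j\ne k}e_{jk}.$$
By (1), $a_ie_{ki}=-a_ke_{ik}$. Hence $-\rho_iE(a_i)=\sum_{k\ge N}R_kA_{ki}$, and (8) is the second formula in (2). ∎

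**Remark.** The instances of the Sears–Slater transformation used in [6] come out as a by-product. The Lemma with $K=E_k$ reads $0=\rho_k\big(\mathcal J_k-\sum_{i<N}A_{ki}\mathcal J_i\big)$.

## 4. Proof of Theorem 2

By continuity we may take the parameters generic.

For odd $N$, the sum $\sum_kR_k\mathcal J_k$ continues $I_N$ meromorphically to the connected domain $\{a\in\Omega^{2N}:|\lambda|<1\}$. By (6) and (7), it is still the sum of the residues of $\Phi\,dz/z$ at the points $a_kq^n$. For odd $N$ we first assume $|\alpha|>1$, so that all terms of (3) and (4) are defined.

For a polynomial $P$ of degree at most $N-1$ in $x=z+z^{-1}$, put
$$\langle P\rangle=\int_{\mathbb T}P\Phi\,d\mu\quad(N\text{ even}),\qquad
\langle P\rangle=\sum_{k=1}^{2N}\sum_{n\ge0}\operatorname*{Res}_{z=a_kq^n}P\Phi\,\frac{dz}z\quad(N\text{ odd}).$$
The series converges, since its terms are $O(|\lambda q^{1-N}|^n)=O(|\alpha|^{-n})$. Write
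$$\ell_b(z)=(1-bz)(1-b/z)=-b\,(x-b-b^{-1}).$$
Since $T_j\Phi=\ell_{a_j}\Phi$, in both cases
$$\Big\langle\prod_j(a_jz^{\pm1})_{n_j}\Big\rangle=\Big(\prod_jT_j^{n_j}\Big)I_N\qquad\Big(n_j\ge0,\ \sum_j n_j\le N-1\Big). \tag{9}$$

**One relation.** Let
$$F(z)=\frac{z^{-N}\prod_j(1-a_jz)-z^N\prod_j(1-a_j/z)}{z^{-1}-z}
=\frac z{1-z^2}\sum_{m=0}^{2N}(-1)^m(\sigma_m-\sigma_{2N-m})z^{m-N}. \tag{10}$$
The first numerator changes sign under $z\mapsto1/z$. So $F$ is a polynomial in $x$, with leading term $(1-\alpha)x^{N-1}$. By (5),
$$F(z)\Phi(z)=U(qz)-U(z),\qquad U(z)=\frac{z^NG(z)}{\prod_j(a_jz)_\infty(qa_j/z)_\infty}.$$
It follows that
$$\langle F\rangle=0. \tag{11}$$
For even $N$ this is Cauchy's theorem, since $U$ is holomorphic on $|q|\le|z|\le1$. For odd $N$, let $u_n$ be the residue of $U\,dz/z$ at $a_kq^n$. Then $u_0=0$, and $u_n=O(|\alpha|^{-n})$ because $U/\Phi=O(z^{1-N})$ at $0$. So the $k$-th series in $\langle F\rangle$ is $\sum_{n\ge0}(u_{n+1}-u_n)=0$.

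Equations (3) and (4) are (11) written in two bases.

**Equation (3).** Write $a=a_1$. Newton's interpolation formula in $x$, at the nodes $z=a,aq,\dots,aq^{N-1}$, gives
$$F(z)=\sum_{n=0}^{N-1}(az^{\pm1})_n\sum_{j=0}^n\frac{q^{n-j}F(aq^j)}{\prod_{0\le l\le n,\ l\ne j}\ell_{aq^l}(aq^j)} .$$
The denominator is
$$\prod_{0\le l\le n,\ l\ne j}(1-q^{l-j})(1-a^2q^{j+l})=(-1)^jq^{-\binom{j+1}2}(q)_j(q)_{n-j}\,\frac{(a^2q^j)_{n+1}}{1-a^2q^{2j}} .$$
By the second expression in (10), the inner sum is therefore $g_n$. Now (9) and (11) give (3).

**Equation (4).** We have
$$F(a_i)=a_i^{1-N}\prod_{m\ne i}(1-a_ia_m),\qquad \ell_{a_j}(a_i)=-\frac{a_j}{a_i}(1-a_ia_j)(1-a_i/a_j).$$
Partial fractions in $x$ therefore give
$$\frac{F(z)}{\prod_{j<N}\ell_{a_j}(z)}=\frac{1-\alpha}{\prod_{j<N}(-a_j)}\Big(1-\sum_{i<N}\frac{c_i}{\ell_{a_i}(z)}\Big).$$
Multiply by $\prod_{j<N}\ell_{a_j}(z)$ and apply (9) and (11). This gives (4).

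Finally, let $N$ be odd. Since $F$ has degree $N-1$, the coefficient $g_{N-1}$ is not identically zero. Solving (3) for its last term continues $I_N$ meromorphically from $|\alpha|>|q|^m$ to $|\alpha|>|q|^{m+1}$ for each $m\ge N-1$, and hence to all of $\Omega^{2N}$. Both equations persist by the identity theorem. ∎

**The first-order system.** The system of [6, Corollary 3.1] follows at once. Put $v_1=T_2\cdots T_{N-1}I_N$ and $v_i=T_i^{-1}v_1$ for $2\le i<N$. The identity $\ell_{a_1}(z)=(a_1/a_i)\ell_{a_i}(z)+\ell_{a_1}(a_i)$ and equation (4) give, respectively,
$$T_1v_i=\frac{a_1}{a_i}v_1+\ell_{a_1}(a_i)\,v_i\quad(2\le i<N),\qquad T_1v_1-\sum_{i=2}^{N-1}c_i\,T_1v_i=c_1v_1 .$$
These are the columns of that system in its Gauss-decomposed form.
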